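\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}_R}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tj}{\tilde{J}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sli}{sl}

\title[Transverse foliations with prescribed binding]{Transverse foliations with prescribed binding for Reeb flows on the tight 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
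\subjclass[2020]{Primary 53D35; Secondary 37J46, 37J55}
\keywords{Reeb flows, pseudo-holomorphic curves, transverse foliations}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for three nondegenerate orbits of a Reeb flow on the tight $3$-sphere to be the binding of a $3-2-1$ foliation. The contact form may be degenerate, and no pseudo-holomorphic curve is assumed to exist. The result comes from a general criterion: an unlink of periodic orbits with self-linking numbers $-1$ is the binding of a finite energy foliation if and only if no other periodic orbit is contractible in its complement. This criterion needs no assumption on indices or nondegeneracy. A $3-2-1$ foliation requires in addition that the index $3$ orbit bound a transverse disk. We show that this is automatic when the periods satisfy $T_3\le T_1+T_2$, and that this threshold is sharp.
\end{abstract}

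\maketitle
\tableofcontents

\section{Introduction}

A transverse foliation reduces a three-dimensional flow to maps between surfaces. Its singular set, the binding, consists of finitely many periodic orbits, and its regular leaves are crossed by the flow. This paper is about prescribing the binding, for Reeb flows on the tight $3$-sphere.

Hofer, Wysocki and Zehnder constructed such foliations by projecting pseudo-holomorphic curves. They found open books with disk-like pages for dynamically convex contact forms \cite{HWZ98}, and foliations by punctured spheres for nondegenerate contact forms and generic almost complex structures \cite{HWZ03}. In the second case the binding orbits have self-linking number $-1$ and Conley-Zehnder index $1$, $2$ or $3$. They are produced by the proof and cannot be chosen in advance.

Several later results allow such a choice. Hryniewicz and Salom\~ao \cite{HS} characterized the orbits of a nondegenerate form that bound disk-like global surfaces of section. With Wysocki \cite{HSW} they treated planar open books and degenerate forms. Foliations with prescribed index $2$ orbits were built by de Paulo and Salom\~ao \cite{dPS} and by de Paulo, Hryniewicz, Kim and Salom\~ao \cite{dPHKS}. A criterion of Liu and Salom\~ao \cite{LS1}, applied further in \cite{LS2}, prescribes one orbit of index at least $3$ together with index $2$ orbits that already bound pairs of holomorphic planes.

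A prescribed binding with all three indices was studied by de Oliveira \cite{dO}. She considers unknotted, mutually unlinked orbits $P_1,P_2,P_3$ with indices $1,2,3$ and periods $T_1,T_2,T_3$. Her main result \cite[Theorem 1.3]{dO} produces a $3-2-1$ foliation from five hypotheses:
\begin{enumerate}[label=(\roman*)]
\item nondegeneracy of all orbits of period at most $T_3$;
\item uniqueness of $P_2$ among index $2$ orbits of period less than $T_3$ not linked with $P_3$;
\item uniqueness of $P_1$ among index $1$ orbits of period less than $T_2$ not linked with $P_2$;
\item existence of a finite energy plane asymptotic to $P_3$;
\item nonexistence of a sphere formed by two strong transverse sections bounded by $P_2$.
\end{enumerate}
She raises the question of finding necessary and sufficient conditions for a finite set of orbits to be a binding.

We answer this question for $3-2-1$ foliations and, more generally, for all unlinks whose components have self-linking number $-1$. The general answer is a counterpart for Reeb flows of Le Calvez's theorem \cite{LC}, which attaches a transverse foliation to a maximal unlinked set of fixed points of a surface homeomorphism. For surface maps, related foliations have been obtained from holomorphic curves by Bramham (see \cite{BH}) and from Floer theory by Connery-Grigg \cite{CG}.

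\subsection{Main results}

Throughout, $\lambda$ is a tight contact form on $S^3$, with contact structure $\xi$, Reeb vector field $R$ and flow $\varphi^t$. A \emph{Reeb orbit} is a periodic orbit, possibly multiply covered. We write $\mu$ for the Conley-Zehnder index in a global trivialization of $\xi$. A \emph{standard unlink} is a finite union of simple Reeb orbits that bound pairwise disjoint embedded disks and have self-linking number $-1$.

Let $L$ be a finite union of simple Reeb orbits. A \emph{transverse foliation} with binding $L$ is a smooth foliation of $S^3\setminus L$ by properly embedded surfaces transverse to $R$, each of which is the interior of a compact $C^1$-immersed surface with boundary on $L$. As in \cite{dPHKS}, several ends of a leaf may converge to one orbit. Leaves are oriented by $d\lambda$. An end is positive if its boundary orientation is that of the flow, and negative otherwise. A compact surface of this kind is a \emph{strong transverse section} if its tangent planes along the boundary are spanned by $R$ and a smooth section $\eta$ of $\xi$ with $d\lambda(\eta,\Lie\eta)\neq0$ everywhere.

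\begin{definition}[{\cite[Definition 1.2]{dO}}]\label{def:321}
A \emph{$3-2-1$ foliation} is a transverse foliation whose binding is a standard unlink $P_1\cup P_2\cup P_3$ with $\mu(P_i)=i$, and whose leaves close up to strong transverse sections and are as follows.
\begin{itemize}
\item Two cylinders $U_1,U_2$ have positive end at $P_3$ and negative end at $P_2$. With these orbits they form a torus $\mathcal T$, of class $C^1$ away from $P_3$, which splits $S^3$ into closed regions $\mathcal R_1$ and $\mathcal R_2$.
\item A disk $D\subset\mathcal R_1$ and a cylinder $V\subset\mathcal R_2$ have positive end at $P_2$, and $V$ has negative end at $P_1$. The closure of $D\cup V$ is a $C^1$-embedded disk transverse to $\mathcal T$.
\item The remaining leaves form two families parametrized by $(0,1)$: disks in $\mathcal R_1$ with positive end at $P_3$, and cylinders in $\mathcal R_2$ with positive end at $P_3$ and negative end at $P_1$.
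\end{itemize}
\end{definition}

\begin{theorem}\label{thm:321}
Let $P_1,P_2,P_3$ be nondegenerate simple Reeb orbits with $\mu(P_i)=i$ and periods $T_i$, and let $L$ be their union. There is a $3-2-1$ foliation with binding $L$ if and only if the following conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $L$ is a standard unlink;
\item no Reeb orbit in $S^3\setminus L$ is contractible in $S^3\setminus L$;
\item $P_3$ bounds a $C^1$-embedded disk whose interior is transverse to $R$.
\end{enumerate}
If $T_3\le T_1+T_2$, then (a) and (b) imply (c).
\end{theorem}

To state the general results, let $\mathcal J(\lambda)$ be the set of $d\lambda$-compatible complex structures on $\xi$. Each $J\in\mathcal J(\lambda)$ extends to an $\R$-invariant almost complex structure $\tj$ on $\R\times S^3$ with $\tj\partial_a=R$.

\begin{definition}\label{def:leaf}
Let $L$ be a finite union of simple Reeb orbits. An \emph{$L$-leaf} for $(\lambda,J)$ is a finite energy $\tj$-holomorphic sphere $\tu=(a,u):\C\setminus\Gamma\to\R\times S^3$, with a positive puncture at $\infty$ and negative punctures at $\Gamma$, such that:
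\begin{itemize}
\item $u$ is an embedding into $S^3\setminus L$ transverse to $R$;
\item at each puncture, the only asymptotic limit is a simply covered component of $L$;
\item every loop in the image of $u$ is null-homologous in $S^3\setminus L$.
\end{itemize}
The image of $u$ is also called an $L$-leaf. A \emph{finite energy foliation with binding $L$} is a topological foliation of $S^3\setminus L$ by $L$-leaves of uniformly bounded energy, whose plaques vary continuously in the $C^\infty$ topology.
\end{definition}

Let $\lambda_0$ be the standard Liouville form of $\C^2$. If $L$ is a standard unlink with $n$ components, then after a diffeomorphism (see \S\ref{sec:ruling}) we have
\begin{equation}\label{eq:normal}
\lambda=f\lambda_0|_{S^3},\quad f>0,\qquad L=\bigcup_{c=1}^n\{z\in S^3: z_2=c|z_1|\}.
\end{equation}
In the next two statements, $\Lambda$ is any number larger than $\pi\max f$.

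\begin{theorem}\label{thm:general}
Let $L$ be a nonempty standard unlink. Neither $\lambda$ nor the components of $L$ need be nondegenerate. The following are equivalent:
\begin{enumerate}
\item no Reeb orbit in $S^3\setminus L$ of period at most $\Lambda$ is contractible in $S^3\setminus L$;
\item every Reeb orbit in $S^3\setminus L$ has nonzero linking number with some component of $L$;
\item for some $J\in\mathcal J(\lambda)$, there is a finite energy foliation with binding $L$;
\item for every $J\in\mathcal J(\lambda)$, there is a finite energy foliation with binding $L$.
\end{enumerate}
If the components of $L$ are nondegenerate and have indices in $\{1,2,3\}$, these conditions are also equivalent to:
\begin{enumerate}[resume]
\item there is a smooth transverse foliation with binding $L$.
\end{enumerate}
\end{theorem}

For a nondegenerate contact form, every standard unlink can be enlarged to a binding.

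\begin{theorem}\label{thm:extension}
Let $\lambda$ be nondegenerate, let $J\in\mathcal J(\lambda)$, and let $L$ be a standard unlink, possibly empty. Then there is a finite energy foliation whose binding contains $L$. Its leaves have energy at most $\Lambda$, and every loop in a leaf is contractible in $S^3\setminus L$.
\end{theorem}

Condition (c) enters the proof of Theorem \ref{thm:321} through the following statement.

\begin{proposition}\label{prop:disk}
Let $P$ be a nondegenerate simple Reeb orbit with $\mu(P)\ge3$ that bounds a $C^1$-embedded disk with interior transverse to $R$. Then, for some $J\in\mathcal J(\lambda)$, there is a finite energy plane asymptotic to $P$ whose projection is an embedding into $S^3\setminus P$ transverse to $R$.
\end{proposition}

In particular, hypothesis (iv) of \cite[Theorem 1.3]{dO} can be replaced by (c), as was expected in \cite[Remark 1.4]{dO}.

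\begin{remark}
By Theorem \ref{thm:general}, condition (b) needs to be tested only up to period $\Lambda$. This bound may be much larger than $T_3$, so the criteria of \cite{dO} remain a useful way to verify (b). Theorem \ref{thm:extension}, unlike \cite{HWZ03}, makes no claim about the indices or self-linking numbers of the added binding orbits.
\end{remark}

\subsection{Reeb flows without a $3-2-1$ foliation}

Theorem \ref{thm:general} might suggest that (c) is always redundant. It is not, and the last assertion of Theorem \ref{thm:321} is optimal in the following sense.

\begin{theorem}\label{thm:example}
For every $\varepsilon>0$ there is a tight contact form on $S^3$ with nondegenerate simple orbits $P_1,P_2,P_3$ of indices $1,2,3$ such that (a) and (b) hold,
\[T_3<(1+\varepsilon)(T_1+T_2),\]
and some Reeb orbit has linking number $-1$ with $P_3$. In particular (c) fails, and these orbits are not the binding of a $3-2-1$ foliation.
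\end{theorem}

\subsection{Outline of the main arguments}

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:limits} we show that limits of leaves are leaves, even for degenerate contact forms. Multiply covered ends are excluded because an essential simple closed curve on a torus is primitive.

Theorem \ref{thm:extension} is proved in Section \ref{sec:stretch}. As in \cite{HWZ03}, we stretch a family of closed holomorphic spheres along $S^3$. As in \cite{Mo,HSW}, we keep the cylinders over the given link holomorphic. Here they are parts of fibers of a ruling of $S^2\times S^2$. We take limits in a part of the neck where the fibers approach as many orbit cylinders as possible. All limit curves are then unlinked from all asymptotic orbits, and Siefring's intersection theory makes their projections embedded and disjoint. No genericity of $J$ is needed.

In Section \ref{sec:graph} we encode the foliation by a finite graph and make it smooth, which completes the proof of Theorem \ref{thm:general}. Proposition \ref{prop:disk} is proved in Section \ref{sec:disk}. Theorem \ref{thm:321} follows in Section \ref{sec:321} by determining the graph. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

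\section{Preliminaries}\label{sec:prelim}

\subsection{Indices and asymptotic operators}

Let $P$ be a Reeb orbit of period $T$. The asymptotic operator $-TJ\Lie$ acts on sections of $\xi$ along $P$. An eigensection $\eta$ with eigenvalue $\nu$ never vanishes and satisfies
\begin{equation}\label{eq:strong}
T\,d\lambda(\eta,\Lie\eta)=\nu\,d\lambda(\eta,J\eta).
\end{equation}
The \emph{Seifert framing} of a simple orbit $P$ is the class of sections of $\xi$ that push $P$ to a curve not linked with $P$. In a global trivialization it has winding number $-\sli(P)$. An eigensection over $P$, or over an iterate of $P$, is called \emph{unlinked} if its winding number in the Seifert framing is zero.

Let $P$ be simple and nondegenerate, with $\sli(P)=-1$. The descriptions of $\mu$ in \cite[\S3]{HWZ2} and \cite[\S2]{dO} give the following.
\begin{enumerate}[label=(A\arabic*)]
\item The unlinked eigensections belong to two eigenvalues, counted with multiplicity. Both are negative if $\mu(P)\ge3$, and both are positive if $\mu(P)\le1$. If $\mu(P)=2$, they have opposite signs and their eigensections are pointwise independent.
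\item Measure angles in the Seifert framing. If $\mu(P)\ge3$, the linearized flow turns every vector by a positive angle in one period. If it is conjugate to a rotation by total angle $2\pi\theta$ with $\theta\notin\Z$, then $\mu(P)=2\lfloor\theta\rfloor+3$. If it is hyperbolic and its invariant directions do not turn, then $\mu(P)=2$.
\end{enumerate}

\subsection{Finite energy spheres}

A finite energy sphere is a nonconstant $\tj$-holomorphic map $\tu=(a,u)$ from a punctured sphere to $\R\times S^3$, with finite Hofer energy $E(\tu)$ and no removable punctures. We write $\tu+c$ for $(a+c,u)$, and $\pi_\xi$ for the projection onto $\xi$ along $R$. The following facts are from \cite{Ho,HWZ1,HWZ2,Si1}.
\begin{enumerate}[label=(F\arabic*)]
\item We have $a\to+\infty$ at positive punctures and $a\to-\infty$ at negative ones. Every sequence of concentric circles shrinking to a puncture has a subsequence whose images under $u$ converge in $C^\infty$ to a Reeb orbit, called an asymptotic limit. There is at least one positive puncture, and $E(\tu)$ is the sum of the periods at the positive punctures.
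\item Either $\tu$ covers the cylinder over a Reeb orbit, or the zeros of $\pi_\xi\circ du$ are isolated and have positive degree.
\item In the second case, an end with a nondegenerate asymptotic limit approaches it exponentially in the direction of an eigensection $\eta$, the \emph{asymptotic eigensection}. The eigenvalue is negative at a positive puncture and positive at a negative one. If the orbit is simple, the projected end closes up to a $C^1$ annulus tangent to $R$ and $\eta$ along the orbit.
\item If all asymptotic limits are nondegenerate and $\infty$ is the only positive puncture, then $\tu=\tu'\circ q$, where $\tu'$ is a somewhere injective finite energy sphere and $q$ is a polynomial.
\end{enumerate}
By (F3) and \eqref{eq:strong}, an $L$-leaf with nondegenerate asymptotic limits has unlinked asymptotic eigensections and closes up to a strong transverse section.

\subsection{Intersection theory and local families}

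The next statement is the special case of \cite[Theorems 2.4--2.6]{Si2} in which all asymptotic winding numbers vanish. For part (3) see also \cite[Theorem 3.16]{FS}. As in \cite[\S2]{dO}, nondegeneracy is required only of the asymptotic limits.

\begin{theorem}[Siefring]\label{thm:siefring}
Let $\tu,\tv$ be finite energy spheres whose projections avoid a link $L$. Assume that their asymptotic limits are nondegenerate covers of components of $L$, and that their asymptotic eigensections are unlinked.
\begin{enumerate}
\item If $\tu$ is somewhere injective, then $u$ is an embedding transverse to $R$, and its asymptotic limits are simple.
\item The images of $u$ and $v$ are equal or disjoint.
\item Suppose the images are distinct, and both curves have punctures of the same sign at a simple orbit with $\mu=2$ and $\sli=-1$. Then the two asymptotic eigensections are negative multiples of each other.
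\end{enumerate}
\end{theorem}

The simplicity in (1) is Siefring's conclusion that, at each puncture, the covering multiplicity is coprime to the winding number. The following is a case of \cite[Theorem 4.5.44]{We}, which extends results of \cite{HWZ3}; see also \cite[Theorem 3.3]{dO}.

\begin{theorem}[Wendl]\label{thm:wendl}
Let $\tu=(a,u):\C\setminus\Gamma\to\R\times S^3$ be a finite energy sphere with simple nondegenerate asymptotic limits, of index $3$ at its only positive puncture and of index $1$ at its negative punctures. Assume that $u$ is an embedding disjoint from these orbits. Then there are finite energy spheres $\tu_\tau=(a_\tau,u_\tau)$, $|\tau|<\delta$, with $\tu_0=\tu$ and with the same asymptotic limits, such that $(\tau,z)\mapsto u_\tau(z)$ is a smooth embedding into the complement of these orbits.
\end{theorem}

\subsection{Linking numbers}

Linking numbers with the $n$ components of a link $L$ identify $H_1(S^3\setminus L)$ with $\Z^n$. Let $\Sigma$ be an $L$-leaf with asymptotic limits $P_z$ of periods $T_z$. Intersection with $\Sigma$ defines a class $[\Sigma]\in H^1(S^3\setminus L;\Z)$, and we have
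\begin{align}
[\Sigma](\gamma)&=\lk(\gamma,P_\infty)-\sum_{z\in\Gamma}\lk(\gamma,P_z),\label{eq:class}\\
0<\int_\Sigma d\lambda&=T_\infty-\sum_{z\in\Gamma}T_z.\label{eq:area}
\end{align}

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item A Reeb orbit that meets an $L$-leaf, or a leaf of a transverse foliation with binding $L$, is linked with some component of $L$.
\item Let $\tv$ be a finite energy sphere not contained in $\R\times L$, and let $Y$ be a finite subset of its domain. If $v$ sends all loops avoiding $Y\cup v^{-1}(L)$ to null-homologous loops in $S^3\setminus L$, then $v$ avoids $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) all intersections are positive, and their number is a linear combination of linking numbers as in \eqref{eq:class}. In (2), an intersection of $\tv$ with $\R\times L$ would be isolated and of positive index. That index is the linking number with $L$ of the image of a small circle around the point, which is zero by assumption.
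\end{proof}

\section{Limits of leaves}\label{sec:limits}

In this section $L$ is any finite union of simple Reeb orbits, $J\in\mathcal J(\lambda)$ and $\Lambda>0$. We consider collections of surfaces in $S^3\setminus L$ with the following property.
\begin{itemize}
\item[$(*)$] No Reeb orbit of $\lambda$ in $S^3\setminus L$ of period at most $\Lambda$ is freely homotopic in $S^3\setminus L$ to a loop in one of the surfaces.
\end{itemize}

\begin{proposition}\label{prop:limit}
Let $\lambda_k=f_k\lambda$ with $f_k\to1$ in $C^\infty$, and let $L_k\supset L$ be finite unions of simple Reeb orbits of $\lambda_k$. Let $\tu_k$ be $L_k$-leaves for $(\lambda_k,J)$ of energy at most $\Lambda$. Assume that they satisfy $(*)$ and pass through points $p_k\to p\notin L$.
\begin{enumerate}
\item After affine reparametrizations and translations, $\tu_k(0)=(0,p_k)$ and a subsequence converges in $C^\infty_{loc}(\C\setminus\Gamma)$ to an $L$-leaf $\tv:\C\setminus\Gamma\to\R\times S^3$ for $(\lambda,J)$, with $v(0)=p$ and $E(\tv)\le\Lambda$.
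\item If $\tu_k'\to\tv'$ is a second such sequence, and the images of $u_k$ and $u_k'$ are equal or disjoint for each $k$, then so are those of $v$ and $v'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: convergence.} We rescale as in \cite{HWZ03}. Let $m_k$ be the measure on $\C$ given by $u_k^*d\lambda_k$ together with an atom at each negative puncture, of mass equal to its period. Its total mass is $E(\tu_k)$, and
\[m_k(\Delta)=\int_{\partial\Delta}u_k^*\lambda_k\]
for every disk $\Delta$ with no puncture on its boundary. Fix $\delta>0$ such that all periods of $\lambda$, and of $\lambda_k$ for large $k$, exceed $2\delta$. Normalize so that
\[\tu_k(0)=(0,p_k),\qquad m_k(\{|z|<1\})\le\delta\le m_k(\{|z|\le1\}).\]

Pass to a weak limit $m$ of the $m_k$, and let $\Gamma$ be the finite set of its atoms of mass at least $2\delta$. Then $0\notin\Gamma$. In $\C$, the punctures of $\tu_k$ accumulate only at $\Gamma$. The derivatives are locally bounded off $\Gamma$, because a bubble is a finite energy plane and its $d\lambda$-area is a period \cite{Ho}. Hence a subsequence converges in $C^\infty_{loc}(\C\setminus\Gamma)$ to a $\tj$-holomorphic map $\tv$ with $E(\tv)\le\Lambda$. The integral of $v^*\lambda$ is at least $\delta$ on large circles and on small circles around points of $\Gamma$, all oriented counterclockwise. So $\tv$ is nonconstant, $\infty$ is a positive puncture, and the points of $\Gamma$ are negative punctures.

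\emph{Step 2: the ends.} Lemma \ref{lem:link}(2) shows that $v$ avoids $L$. Every loop in its image is homotopic in $S^3\setminus L$ to a loop in the image of some $u_k$, and so is null-homologous. By $(*)$, every asymptotic limit lies in $L$. Since an end is connected, it converges to a single component $P$, with some multiplicity $d$.

We claim that $d=1$. Let $\mathcal N$ be a thin tubular neighborhood of $P$ and let $r$ be the distance to $P$. Choose a compact annulus $K$ around the puncture with $v(K)\subset\mathcal N\setminus P$, and a number $r_0>0$, such that $r\circ v>r_0$ on one boundary circle and $r\circ v<r_0$ on the other. For large $k$ the same holds for $u_k$. Move $r_0$ slightly to a regular value of $r\circ u_k|_K$. Its preimage separates the boundary circles, so it contains a circle that is essential in $K$. As $u_k$ is an embedding, this circle is mapped to a simple closed curve in the torus $\{r=r_0\}$. The curve winds $d$ times along $P$ and is not linked with $P$, so its class in the torus is $\pm d$ times the longitude. Therefore $d=1$.

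\emph{Step 3: embeddedness.} Since $p\notin L$, the curve $\tv$ does not cover an orbit cylinder. By (F2), a zero of $\pi_\xi\circ dv$ would persist for $u_k$, contrary to transversality. Hence $v$ is an immersion transverse to $R$.

Take a second sequence as in (2) and let $c\in\R$. A leaf determines its lift up to reparametrization and translation. So the embedded surfaces $\tu_k$ and $\tu_k'+c$ are equal or disjoint. Suppose that $(z,z')$ is an isolated solution of $\tv(z)=\tv'(z')+c$. Its local intersection index is positive. For large $k$, the solution set of the corresponding equation for $\tu_k,\tu_k'$ then meets a small bidisk about $(z,z')$ and avoids its boundary. This is impossible, since that set is empty or the graph of a biholomorphism between the domains. Thus there is no isolated solution. By unique continuation, the two immersed germs have the same image at every solution.

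Apply this with $\tu_k'=\tu_k$. Taking $c=0$ shows that the proper immersion $\tv$ is a finite covering of an embedded surface. The degree divides the class in $H_1(\mathcal N)$ of a high level set of the $\R$-coordinate, where $\mathcal N$ surrounds the positive asymptotic limit. By Step 2 the degree is one.

For $c\ne0$, the surfaces $\tv$ and $\tv+c$ are equal or disjoint. If they were equal, $\tv$ would pass over $p$ at arbitrarily large heights, contrary to Step 2. So $v$ is injective. It is proper in $S^3\setminus L$, hence an embedding. This proves (1).

Finally, for two sequences, the connected embedded surfaces $\tv$ and $\tv'+c$ are equal or disjoint for every $c$. This proves (2).
\end{proof}

\begin{corollary}\label{cor:foliation}
Let $\mathcal M$ be a collection of pairwise disjoint $L$-leaves for $(\lambda,J)$ of energy at most $\Lambda$. If $\mathcal M$ satisfies $(*)$ and has dense union, then it is part of a finite energy foliation with binding $L$.
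\end{corollary}

\begin{proof}
Add to $\mathcal M$ all limits given by Proposition \ref{prop:limit} with $\lambda_k=\lambda$. The enlarged collection satisfies $(*)$. It covers $S^3\setminus L$ by part (1), and it is a partition by part (2). If $p_k\to p$, any limit of the leaves through $p_k$ is the leaf through $p$, by part (2) with a constant second sequence. So the leaves depend continuously on the point.

Take a closed disk $\Delta$ about $p$ in its leaf, and use the flow to identify a neighborhood of $p$ with $\Delta\times(-\epsilon,\epsilon)$. For $q$ near $p$, the leaf through $q$ contains a graph over $\Delta$ passing through $q$, and this graph depends continuously on $q$ in $C^\infty$. Two such graphs are equal or disjoint. They are the plaques of a foliation chart.
\end{proof}

We call these charts \emph{boxes}. All plaques of a box have the same $d\lambda$-area, since $i_Rd\lambda=0$.

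\section{Stretching a ruling}\label{sec:stretch}

Here we prove Theorem \ref{thm:extension} and the equivalence of (1)--(4) in Theorem \ref{thm:general}. Until \S\ref{sec:degenerate}, $\lambda$ is nondegenerate. We fix $J\in\mathcal J(\lambda)$ and a standard unlink $L$ with $n\ge0$ components.

\subsection{A ruling adapted to the unlink}\label{sec:ruling}

The tight contact structure on $S^3$ is unique \cite{El}. Two transverse unlinks with $n$ components, all of self-linking number $-1$, are transversely isotopic \cite{BW}, and a transverse isotopy extends to a contact isotopy \cite{Ge}. The link in \eqref{eq:normal} is such an unlink. Indeed, each component is transversely isotopic to $\{z_2=0\}$, and disjoint spanning disks lie over disjoint arcs in the $z_2$-disk. So we may assume \eqref{eq:normal}.

The map $(a,z)\mapsto\sqrt{e^af(z)}\,z$ identifies $[-2\epsilon,2\epsilon]\times S^3$ with a \emph{collar} in $\C^2$, on which $\lambda_0=e^a\lambda$. Let $W=\hat\C\times\hat\C$ and $\omega=\sigma\oplus\sigma$, where the area form $\sigma$ is standard on a disk containing both projections of the collar. Taking $\epsilon$ small, we arrange that
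\[e^\epsilon\omega(A)\le\Lambda,\qquad A=[\hat\C\times\{0\}].\]
On $\C^2$ the form $\omega$ has a primitive equal to $e^a\lambda$ on the collar.

Let $\kappa:[0,\infty)\to(0,\infty)$ be smooth and nondecreasing, constant near $0$ and near $\infty$, and equal to the identity on $[r_0,r_1]$. For $c=1,\dots,n$ let
\[S_c=\{z_2=c\,\kappa(|z_1|)\}\subset W.\]
These are disjoint embedded spheres in the class $A$. They are symplectic, because $z_2$ is real on them. If $r_0$ is small and $r_1$ is large, their union meets the collar exactly in $[-2\epsilon,2\epsilon]\times L$.

\begin{lemma}\label{lem:pi1}
If $r_0$ is small and $r_1$ is large, the inclusion of $\{0\}\times(S^3\setminus L)$ in $\C^2\setminus\bigcup S_c$ is an isomorphism on fundamental groups.
\end{lemma}

\begin{proof}
The map $(z_1,z_2/\kappa(|z_1|))$ identifies the second space with $\C\times(\C\setminus\{1,\dots,n\})$. Its second component sends the disk $\{z_1>0,\ |z_2|\le(n+1)z_1\}$ of $\{0\}\times S^3$ diffeomorphically onto the disk of radius $n+1$. So the homomorphism is onto. Both groups are free of rank $n$, so it is injective.
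\end{proof}

Choose an $\omega$-compatible almost complex structure on $W$ that equals $\tj$ on the collar, is standard near $W\setminus\C^2$, and makes all $S_c$ holomorphic. These requirements agree where they overlap. Define $J_N$ by changing it on the collar to
\[J_N|_\xi=J,\qquad J_N\partial_a=\rho_N(a)R,\]
where $\rho_N>0$ equals $N/\epsilon$ on $[-\epsilon,\epsilon]$ and $1$ near $\pm2\epsilon$. The \emph{height} $h=Na/\epsilon$ identifies $([-\epsilon,\epsilon]\times S^3,J_N)$ with the \emph{neck} $([-N,N]\times S^3,\tj)$. There $\omega=d(e^{\epsilon h/N}\lambda)$.

The two factors of $W$ have equal area. By Gromov's theorem (\cite{Gr}, \cite[\S9.4]{MS}), for every compatible almost complex structure the holomorphic spheres in the class $A$ are the fibers of a smooth fibration of $W$. For $J_N$, the spheres $S_c$ and $\{z_2=\infty\}$ are fibers, and each fiber meets $\{z_1=\infty\}$ once. Every fiber other than $\{z_2=\infty\}$ therefore gives a proper $J_N$-holomorphic embedding $w:\C\to\C^2$. From now on, \emph{fiber} means such a map.

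\begin{lemma}\label{lem:escape}
Let $w$ be a fiber, let $y\in(-N,N)$ be a regular value of its height, and let $B\subset\C^2$ be the closed ball bounded by $\{h=y\}$. Then each component of $w^{-1}(B)$ is a disk.
\end{lemma}

\begin{proof}
Otherwise $\C\setminus w^{-1}(B)$ has a bounded component $\Omega$. The height decreases along the outward normal $\nu$ of $\Omega$, and $w^*\lambda(i\nu)=w^*dh(\nu)$. Stokes' theorem gives the contradiction
\[0<\int_\Omega w^*\omega=e^{\epsilon y/N}\int_{\partial\Omega}w^*\lambda<0.\qedhere\]
\end{proof}

\subsection{Windows}

A \emph{window} is a sequence $(N_k,h_k)$ with $N_k-|h_k|\to\infty$. A finite energy sphere $\tv$ is \emph{visible} in the window if its domain has a finite subset $Y$ with the following property. For every compact subsurface $K$ of the domain avoiding $Y$, and for large $k$, there are $J_{N_k}$-fibers $w_k$ and orientation-preserving embeddings $\iota_k:K\to\C$ such that $w_k\circ\iota_k$ lies in the neck and
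\[w_k\circ\iota_k-h_k\to\tv|_K\quad\text{in }C^1.\]

\begin{lemma}\label{lem:sft}
For every window and every $p\in S^3$, some finite energy sphere through $(0,p)$ is visible in a subsequence of the window.
\end{lemma}

\begin{proof}
Take the $J_{N_k}$-sphere in the class $A$ through $(h_k,p)$, and mark this point. By the compactness theorem for neck stretching \cite[Theorem 10.3]{BEHWZ}, a subsequence converges to a holomorphic building of genus zero. Since $N_k-|h_k|\to\infty$, the marked point lies in a level $\R\times S^3$. We translate that level so that the point is sent to $(0,p)$. If its component is constant, it is joined by nodes, through constant components, to a nonconstant one passing through $(0,p)$. This gives $\tv$, and $Y$ is its set of nodal points.
\end{proof}

\begin{lemma}\label{lem:positive}
A visible sphere has exactly one positive puncture and has energy at most $\Lambda$.
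\end{lemma}

\begin{proof}
Let $K$ be the complement of small disks around the punctures and around $Y$. Each boundary circle of $\iota_k(K)$ bounds a disk $\Delta\subset\C$, and
\[0<\int_{\partial\Delta}w_k^*(e^{\epsilon h/N_k}\lambda)=\int_\Delta w_k^*\omega<\omega(A).\]
Along a subsequence, the factor $e^{\epsilon h/N_k}$ converges on $K$ to a constant not less than $e^{-\epsilon}$. For every circle but the outer one, $\Delta$ lies on the side away from $\iota_k(K)$. The left inequality then shows that the circle does not surround a positive puncture. So only the outer circle does, and the right inequality bounds the period there by $e^\epsilon\omega(A)$.
\end{proof}

Call a simple orbit \emph{visible} if the cylinder over one of its iterates is visible. The spheres $S_c$ make the components of $L$ visible in every window. By Lemma \ref{lem:positive}, visible orbits belong to the finite set of orbits of period at most $\Lambda$. \emph{Fix a window with the largest possible number of visible orbits}, and let $L'\supset L$ be their union. They remain visible in every subsequence.

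\begin{lemma}\label{lem:window}
If $\tv$ is visible in a subsequence of this window, then its asymptotic limits are covers of components of $L'$.
\end{lemma}

\begin{proof}
Pass to the subsequence, and let $Q^m$ be an asymptotic limit, with $Q$ simple. For each integer $l\ge1$ there is $d_l\in\R$ such that a piece of $\tv-d_l$ is $C^1$-close, within $1/l$, to the piece $[-l,l]\times S^1$ of the cylinder over $Q^m$. Orbit cylinders are invariant under translation. So the components of $L'$ are visible in the window $(N_k,h_k+d_l)_k$, with the same iterates as before.

Choose $k_l$ so large that $N_{k_l}-|h_{k_l}+d_l|>l$, and that the pieces $[-l,l]\times S^1$ of these cylinders and of the cylinder over $Q^m$ are approximated within $2/l$ by pieces of fibers, translated by $-h_{k_l}-d_l$. Then all components of $L'\cup Q$ are visible in the window $(N_{k_l},h_{k_l}+d_l)_l$. By maximality, $Q\subset L'$.
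\end{proof}

\begin{lemma}\label{lem:unlinked}
Let the sphere $\tv$ and the simple orbit $Q$ be visible in the same window. If $\gamma$ is a loop in the domain of $\tv$ avoiding $Y\cup v^{-1}(Q)$, then $\lk(v\circ\gamma,Q)=0$.
\end{lemma}

\begin{proof}
Measure heights from $h_k$, and let $B_k(y)$ be the ball bounded by the level $y$. Levels are tacitly moved to nearby regular values. Let the height of $\tv\circ\gamma$ lie in $(-b,b)$. The loop is approximated by loops $\gamma_k$ in fibers $w_k$. By Lemma \ref{lem:escape}, $\gamma_k$ bounds a singular disk $\Delta_k$ that lies in $w_k$ and in $B_k(b)$.

There are also fibers $w_k'$ containing annuli that converge to the part of a cylinder over some $Q^m$ with heights in $[-b-2,b+2]$. Replacing $w_k'$ by a nearby fiber if necessary, we may assume that it is disjoint from $w_k$. The annulus meets the level $-b-1$ in one circle. By Lemma \ref{lem:escape}, this circle bounds a disk of $w_k'$ inside $B_k(-b-1)$. Adding the part of the annulus between the levels $-b-1$ and $b+1$ gives a disk $\Delta_k'$ in $w_k'$ with boundary on $\partial B_k(b+1)$.

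The intersection number of $\Delta_k'$ with a $2$-chain in $B_k(b)$ bounded by $\gamma_k$ does not depend on the chain. With $\Delta_k$ it is zero. With a chain in $[-b,b]\times S^3$ it is $\pm m\lk(v\circ\gamma,Q)$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extension}}

Let $p\in S^3\setminus L'$, and let $\tv$ be the sphere through $(0,p)$ given by Lemma \ref{lem:sft}. By Lemmas \ref{lem:unlinked} and \ref{lem:link}(2), $v$ avoids $L'$ and sends all loops to null-homologous loops in $S^3\setminus L'$. The approximating fibers are therefore different from the $S_c$, and so disjoint from them. Since fibers are planes, Lemma \ref{lem:pi1} shows that $v$ sends all loops to contractible loops in $S^3\setminus L$.

Use Lemma \ref{lem:positive} and (F4) to write $\tv=\tu\circ q$ with $\tu$ somewhere injective. Some power of each loop in the domain of $\tu$ lifts under $q$. The groups $H_1(S^3\setminus L')$ and $\pi_1(S^3\setminus L)$ are torsion free, so $u$ has both properties of loops just established for $v$. By Lemma \ref{lem:window}, its asymptotic limits lie in $L'$. Its asymptotic eigensections are unlinked, by (F3). Theorem \ref{thm:siefring}(1) now shows that $\tu$ is an $L'$-leaf, and it has energy at most $\Lambda$.

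By Theorem \ref{thm:siefring}(2), the leaves so obtained partition $S^3\setminus L'$. By Lemma \ref{lem:link}(1), no Reeb orbit in $S^3\setminus L'$ is null-homologous there. Hence these leaves satisfy $(*)$ for $L'$, and Corollary \ref{cor:foliation} shows that they form a finite energy foliation. \qed

\subsection{Passing to degenerate contact forms}\label{sec:degenerate}

We prove the equivalence of (1)--(4) in Theorem \ref{thm:general}. The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial, and (3)$\Rightarrow$(2) is Lemma \ref{lem:link}(1).

Assume (1) and fix $J$. Choose nondegenerate forms $\lambda_k=f_k\lambda$, with $f_k\to1$ in $C^\infty$, for which $L$ still consists of Reeb orbits; see \cite[\S6]{HWZ98} and \cite{HSW}. For large $k$ we have $\Lambda>\pi\max(f_kf)$. Theorem \ref{thm:extension} gives finite energy foliations $\F_k$ for $(\lambda_k,J)$, with bindings $L_k\supset L$ and energies at most $\Lambda$. Loops in their leaves are contractible in $S^3\setminus L$, so (1) implies $(*)$.

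For each $p$ in a countable dense subset of $S^3\setminus L$, choose points $p_k\notin L_k$ with $p_k\to p$. By Proposition \ref{prop:limit} and a diagonal argument, along one subsequence the leaves of $\F_k$ through $p_k$ converge, for every such $p$, to an $L$-leaf through $p$. These limits are equal or disjoint, and they satisfy $(*)$. Corollary \ref{cor:foliation} gives (4). \qed

\section{The graph of rigid leaves}\label{sec:graph}

In this section $L$ is a standard unlink whose $n$ components are nondegenerate and have indices in $\{1,2,3\}$. Let $\F$ be a finite energy foliation with binding $L$. By Theorem \ref{thm:siefring}(2), every $L$-leaf for the same $J$ belongs to $\F$.

By (A1) and (F3), positive ends occur only at orbits of index $2$ or $3$, and negative ends only at orbits of index $1$ or $2$. Call a leaf \emph{rigid} if it has an end at an orbit of index $2$. By Theorem \ref{thm:siefring}(3), at most two leaves have a positive end at such an orbit, and at most two have a negative end there. So there are finitely many rigid leaves. The components of their complement in $S^3\setminus L$ are called \emph{chambers}.

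Let $G$ be the directed graph whose vertices are the chambers and whose edges are the rigid leaves. An edge $\Sigma$ goes from the chamber that the flow leaves through $\Sigma$ to the chamber that it enters. The graph is finite and connected.

\begin{proposition}\label{prop:graph}
If there is no rigid leaf, then $\F$ is smooth and $n=1$. Otherwise the following hold.
\begin{enumerate}
\item In each chamber $O$, the leaves have the same asymptotic limits and are the fibers of a smooth bundle $\tau:O\to(0,1)$ with $d\tau(R)>0$. The function $\tau$ tends to $0$ at the incoming rigid leaves and to $1$ at the outgoing ones.
\item The class $[O]$ of a leaf in $O$ satisfies
\begin{equation}\label{eq:conservation}
[O]=\sum_{\Sigma\text{ incoming}}[\Sigma]=\sum_{\Sigma\text{ outgoing}}[\Sigma].
\end{equation}
\item The classes of the rigid leaves generate $H^1(S^3\setminus L;\Z)$, and $G$ has $n-1$ more edges than vertices.
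\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{thm:wendl} places each nonrigid leaf $\Sigma_0$ in a smooth family $\Sigma_\tau$. These surfaces avoid their asymptotic limits. They also avoid the other components of $L$, by \eqref{eq:class} and positivity of intersections. Their loops are homotopic to loops in $\Sigma_0$. By Theorem \ref{thm:siefring}, they are leaves of $\F$.

\emph{Claim.} If $q_k\in\Sigma_{\tau_k}$, $\tau_k\to0$ and $q_k\to q\notin L$, then $q\in\Sigma_0$.

Otherwise take a box about $q$ whose closure avoids $\Sigma_0$, and let $\delta$ be the area of its plaques. All $\Sigma_\tau$ have the same area $\mathcal A$, by \eqref{eq:area}. Choose a compact part of $\Sigma_0$ of area greater than $\mathcal A-\delta$. For large $k$, the corresponding part of $\Sigma_{\tau_k}$ avoids the box and also has area greater than $\mathcal A-\delta$. Since $\Sigma_{\tau_k}$ contains a plaque as well, this is a contradiction.

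By the claim, the leaf space of a chamber $O$ is Hausdorff. It is thus a connected $1$-manifold, over which $O$ is a smooth fiber bundle. If there is no rigid leaf, then $O=S^3\setminus L$. Since the fibers carry no homology of $S^3\setminus L$, the group $H_1(S^3\setminus L)$ is cyclic, and $n=1$.

Suppose there are rigid leaves. If the leaf space of $O$ were a circle, the claim would make $O$ closed in $S^3\setminus L$, which is impossible. So it is an interval, which we orient by the flow. In a small box about a point of a rigid leaf, $\tau$ is a monotone function of the plaque on each side of that leaf. By the claim, its limits there are not in $(0,1)$. This proves (1).

Let $\gamma$ be a loop transverse to the rigid leaves. Its intersection number with a leaf of $O$ is the total change of $\tau$ along the arcs of $\gamma\cap O$. This is the number of arcs that end at $\tau=1$ minus the number that start there, which is $\sum\gamma\cdot\Sigma$ over the outgoing leaves. Counting at $\tau=0$ gives the sum over the incoming leaves. This proves (2).

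The map $\gamma\mapsto\sum_\Sigma(\gamma\cdot\Sigma)\,\Sigma$ sends $H_1(S^3\setminus L)$ to the cycle group $H_1(G)$. It is onto because chambers are connected. Suppose that $\gamma$ is in its kernel. Rigid leaves are connected, so we can cancel opposite crossings by surgery along arcs in them. The result is a homologous cycle inside the chambers. By (1) it is homologous to a sum of loops in leaves, and so it is null-homologous. Hence $H_1(G)\cong\Z^n$, which gives the count in (3). Since $H_1(G)$ is a direct summand of the group of $1$-chains of $G$, the coordinate functions $[\Sigma]$ generate its dual.
\end{proof}

\begin{proposition}\label{prop:smooth}
There is a smooth transverse foliation with binding $L$ that has the same rigid leaves and chambers as $\F$. Its other leaves are obtained from those of $\F$ by sliding a compact part of each along the flow.
\end{proposition}

\begin{proof}
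Use the flow to give the rigid leaves $\Sigma$ disjoint closed neighborhoods
\[\{(x,t)\in\Sigma\times\R:|t|\le\epsilon(x)\}.\]
On such a neighborhood put $g=\tau$ for $t>0$, $g=\tau-1$ for $t<0$, and $g=0$ for $t=0$. Then $g$ is continuous, and for $t\ne0$ it is smooth with $\partial_tg>0$. Shrink the smooth function $\epsilon>0$ so that $|g(x,\pm\epsilon(x))|$ is less than $1/2$ and tends to $0$ at the ends of $\Sigma$.

Let $K\subset\Sigma$ be open and relatively compact. Choose an even function $\chi(t)$, nondecreasing in $|t|$, that vanishes near $0$ and equals $1$ for $|t|\ge\frac12\inf_K\epsilon$. Choose $c>0$ with $c|t|\le|g|$ on $K\times\operatorname{supp}\chi'$. Then $g_K=\chi g+(1-\chi)ct$ is smooth over $K$, and
\[\partial_tg_K=\chi\,\partial_tg+(1-\chi)c+\chi'(g-ct)>0.\]
Combine these functions by a partition of unity on $\Sigma$. We get a smooth function $\bar g$ with $\bar g(x,0)=0$ and $\partial_t\bar g>0$, which equals $g$ near $|t|=\epsilon(x)$.

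Replace the level sets of $g$ by those of $\bar g$. On each flow segment, $g$ and $\bar g$ are increasing bijections onto the same interval, so each level set is only slid along the flow. By the choice of $\epsilon$, every nonzero level set in the neighborhood is compact.
\end{proof}

Proposition \ref{prop:smooth} gives (3)$\Rightarrow$(5) in Theorem \ref{thm:general}, and Lemma \ref{lem:link}(1) gives (5)$\Rightarrow$(2). This finishes the proof of Theorem \ref{thm:general}.

\section{From a transverse disk to a finite energy plane}\label{sec:disk}

In this section we prove Proposition \ref{prop:disk}. Let $T$ be the period of $P$. Consider a smooth annulus with coordinates $(r,\theta)\in[0,r_0)\times\R/\Z$ and boundary $P=\{r=0\}$. Suppose that $\partial_\theta=TR$ and $\pi_\xi\partial_r=\eta$ along $P$. Differentiating $\pi_\xi R=0$ in $r$ gives
\begin{equation}\label{eq:collar}
\pi_\xi\partial_\theta=r\,e,\qquad e\text{ smooth},\qquad e|_{r=0}=T\Lie\eta.
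\end{equation}

\subsection{Adjusting the boundary}

\begin{lemma}\label{lem:strongdisk}
The orbit $P$ bounds a smooth embedded disk that is a strong transverse section.
\end{lemma}

\begin{proof}
Let $F$ be the given disk. Over its interior, $\pi_\xi$ identifies $TF$ with $\xi$, and by Stokes' theorem the resulting orientation makes $P$ a positive boundary. Along a circle parallel to the boundary, the outward vector winds once in a trivialization of $TF$. Letting the circle tend to $P$ gives $\sli(P)=-1$.

Let $\eta$ be an unlinked eigensection for some auxiliary $J$. Choose tubular coordinates $(\theta,re^{2\pi i\phi})$ in which the annulus $E=\{\phi=0\}$ is tangent to $\eta$ along $P$. By \eqref{eq:strong} and \eqref{eq:collar}, $E$ is transverse to $R$ for small $r>0$. Pass to the cover of the punctured tube on which $\phi$ is real. There $E$ and a collar of $F$ lift to
\[E_l=\{\phi=l\},\qquad F_l=\{\phi=g(\theta,r)+l\},\qquad l\in\Z.\]
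The function $g$ is real valued because both surfaces induce the Seifert framing. It is continuous up to $r=0$ because $F$ is $C^1$.

In these coordinates the flow extends smoothly to $r=0$, and $d\log r(R)$ is bounded. By (A2), $\phi$ increases by any prescribed amount in bounded time along trajectories close enough to $P$. So the transverse surfaces $E_l$ and $F_l$ are crossed only in the direction of increasing $\phi$. It follows that there are $\Theta,t_0>0$ with the following properties near $P$.
\begin{itemize}
\item Each $q\in F_0$ reaches $E_0$ at a unique time $\sigma(q)\in(-\Theta,\Theta)$. This defines a $C^1$ diffeomorphism between the ends of $F_0$ and $E_0$.
\item For $l\ge1$, it takes time at least $t_0$ to go from $F_0$ to $F_l$, or from $E_0$ to $E_l$. This uses the uniform continuity of $g$.
\end{itemize}

Let $\beta:F\to[0,1]$ be a function of $r$, supported very near $P$, equal to $1$ in a smaller collar, and with $|d\beta/d\log r|$ very small. The map $q\mapsto\varphi^{\beta(q)\sigma(q)}(q)$ is an immersion of the interior of $F$, transverse to $R$, and its end is the end of $E$.

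We check that it is injective. Suppose $q\ne q'$ have the same image, and write $\beta,\sigma,\beta',\sigma'$ for the values at these points. Both points are near $P$, and $q'=\varphi^t(q)$ with $t=\beta\sigma-\beta'\sigma'$. We may assume $0<t<2\Theta$. Lift $q$ to $F_0$. Its trajectory meets some $F_l$ with $l\ge1$ at time $t$. It meets $E_0$ at time $\sigma$ and $E_l$ at time $t+\sigma'$. Therefore
\[0=(1-\beta)t+\beta(t+\sigma'-\sigma)+(\beta'-\beta)\sigma'\ge t_0-\Theta|\beta'-\beta|.\]
Since $|\log r(q')-\log r(q)|$ is uniformly bounded, the right side is positive by the choice of $\beta$. This is a contradiction.

We have obtained an embedded $C^1$ disk that agrees with $E$ near $P$. A $C^1$-small perturbation away from $P$ makes it smooth.
\end{proof}

\subsection{A complex structure on the disk}

Let $F$ now be the disk of Lemma \ref{lem:strongdisk}, with collar coordinates $(r,\theta)$. Put $\alpha=\lambda|_{TF}$. On the interior, define the Liouville vector field $Z$ by $i_Zd\alpha=\alpha$. The next lemma is a two-dimensional instance of the passage from Weinstein to Stein structures \cite{CE}.

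\begin{lemma}\label{lem:stein}
After a modification of $F$ away from $P$, its interior carries a complex structure $j$, positive for $d\alpha$, and a function $a$ with $da\circ j=-\alpha$, such that $a+\log r$ is constant near $P$.
\end{lemma}

\begin{proof}
Let $g$ be a $C^0$-small function supported in a fixed compact part of the interior. Pushing $F$ along the flow for time $g$ keeps it embedded and transverse, and replaces $\alpha$ by $\alpha+dg$. So we may assume that the zeros of $Z$ are nondegenerate. Since $Z$ has divergence $1$, they are sources or saddles.

We next arrange that near each zero, in Darboux coordinates, $\alpha$ equals
\[\alpha_c=c\,x\,dy-(1-c)\,y\,dx\]
for some $c\ne0,1$. At a saddle, diagonalize the linear part of $Z$. Then $\alpha=\alpha_c+dg$ with $g$ vanishing to third order. Cutting off $g$ in a tiny disk is a $C^1$-small change of $Z$ and creates no zeros.

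At a source, a linear symplectic change of coordinates ensures that $\rho=x^2+y^2$ satisfies $d\rho\wedge\alpha>0$ in a punctured neighborhood of the zero. Write $\alpha=\alpha_{1/2}+dg$ with $g(0)=0$. Replace it by $\alpha'=\alpha_{1/2}+d(\chi(\rho)g)$, where $0\le\chi\le1$ vanishes near $0$ and equals $1$ outside a tiny disk. There is no new zero, since
\[d\rho\wedge\alpha'=(1-\chi)\,d\rho\wedge\alpha_{1/2}+\chi\,d\rho\wedge\alpha>0.\]

A further small perturbation away from the zeros removes saddle connections \cite[\S4.6]{Ge}. By Stokes' theorem, $Z$ has no closed orbit. For small $r$ we have $-dr\wedge\alpha>0$, so $Z$ points out of the disk $F'$ obtained by removing a thin collar. By the Poincar\'e-Bendixson theorem, all limit sets in $F'$ are zeros. For such a vector field, Smale's theorem \cite[Theorem B]{Sm} gives a smooth function $b$ on $F'$, constant on $\partial F'$, with $db(Z)>0$ away from the zeros.

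Let $a_0$ be a smooth function on the interior of $F$ that equals $\frac12(cx^2+(1-c)y^2)$ near each zero, and equals $-\log r$ near the closure of the removed collar. The set $K$ of points where $Z\ne0$ and $da_0(Z)\le0$ is a compact subset of the interior of $F'$.

Let $\psi^t$ be the flow of $Z$, and let $q\in K$. Choose $t\le0$ close to $0$ so that $y=b(\psi^t(q))$ is a regular value of $b$ and is less than the minimum of $b\circ\psi^t$ on $\partial F'$. Let $\chi$ be nondecreasing, with $\chi'(y)>0$ and with $\chi'$ supported near $y$. Then $b_q=\chi\circ b\circ\psi^t$ satisfies $db_q(Z)\ge0$, with strict inequality at $q$. It is constant near each zero and near $\partial F'$, and we extend it by a constant. Adding to $a_0$ a large multiple of a finite sum of such functions, we get a function $a$ with $da(Z)>0$ away from the zeros.

Away from the zeros, $da\wedge\alpha=da(Z)\,d\alpha>0$. So the equations $da\circ j=-\alpha$ and $\alpha\circ j=da$ define a positive complex structure there. Near each zero it is given by $j\partial_x=\partial_y$, so it extends smoothly.
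\end{proof}

\subsection{Proof of Proposition \ref{prop:disk}}

Over the interior of $F$, define $J$ on $\xi$ by $J\circ\pi_\xi=\pi_\xi\circ j$. We show that $J$ extends smoothly to $P$. The values of $da=-dr/r$ and $\alpha$ on the frame $(r\partial_r,\partial_\theta)$ form a matrix that is smooth and invertible up to $r=0$. So the matrix of $j$ in this frame is smooth up to $r=0$. By \eqref{eq:collar}, it is also the matrix of $J$ in the frame $(\pi_\xi\partial_r,e)$. This is a smooth frame of $\xi$ up to $r=0$, because $d\lambda(\eta,\Lie\eta)\ne0$.

Thus $J$ is smooth and compatible with $d\lambda$ along the closed disk, and it extends to an element of $\mathcal J(\lambda)$. By construction, $q\mapsto(a(q),q)$ is $\tj$-holomorphic. In the coordinates $(-\log r,\theta)$ the structure $j$ has bounded coefficients. So the end is quasiconformal to a half-infinite cylinder, and the interior of $(F,j)$ is biholomorphic to $\C$. By Stokes' theorem the energy is $T$, and the asymptotic limit is $P$. \qed

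\section{Proof of Theorem \ref{thm:321}}\label{sec:321}

If a $3-2-1$ foliation exists, then (a) and (c) are part of Definition \ref{def:321}, and (b) follows from Lemma \ref{lem:link}(1).

Conversely, assume (a) and (b). By Theorem \ref{thm:general}, each $J$ gives a finite energy foliation $\F$ with binding $L$. If (c) holds, take $J$ from Proposition \ref{prop:disk}. The resulting plane avoids $P_1$ and $P_2$, since it is transverse to $R$ and these orbits are not linked with $P_3$. So it is an $L$-leaf and belongs to $\F$. It therefore suffices to construct a $3-2-1$ foliation in each of the following cases:
\begin{enumerate}[label=(\Alph*)]
\item $\F$ contains a plane asymptotic to $P_3$;
\item $T_3\le T_1+T_2$.
\end{enumerate}

\subsection{Determining the graph}

Write $\ell_i=\lk(\cdot,P_i)$. Since $n=3$, there are rigid leaves, and they are of two types.
\begin{itemize}
\item Type I leaves have their positive end at $P_3$. Their class is $\ell_3-m\ell_2-k\ell_1$, where $m\ge1$ and $k\ge0$ count the negative ends.
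\item Type II leaves have their positive end at $P_2$. By \eqref{eq:area} they have no negative end there, so their class is $\ell_2-j\ell_1$ with $j\ge0$.
\end{itemize}
A chamber has class $\ell_3-k\ell_1$ for some $k\ge0$. By \eqref{eq:conservation}, each vertex of $G$ has exactly one incoming and one outgoing edge of type I. Hence the number of vertices equals the number of type I leaves, which is at most two. By Proposition \ref{prop:graph}(3), there are exactly two leaves $X,X'$ of type II. Let $j\le j'$ be their numbers of ends at $P_1$.

Suppose there is only one vertex. By \eqref{eq:conservation}, the type I leaf has $m=2$. The classes
\[\ell_3-2\ell_2-k\ell_1,\qquad\ell_2-j\ell_1,\qquad\ell_2-j'\ell_1\]
generate $\Z^3$, so $j'=j+1\ge1$. The nonrigid leaves then have $k+j+j'\ge1$ ends at $P_1$, which excludes (A). Also \eqref{eq:area} gives $T_2>T_1$ and $T_3>2T_2>T_1+T_2$, which excludes (B).

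So there are two vertices and two type I leaves $U_1,U_2$. By \eqref{eq:conservation}, each vertex has at least one incoming and one outgoing edge of type II. As there are only two such edges, it has exactly one of each, and $m=1$ for both $U_i$. A small meridian of $P_3$ crosses $U_1$ and $U_2$ and avoids $X\cup X'$. Hence $U_1$ and $U_2$ are not loops at different vertices. They form a cycle through both vertices.

We claim that $U_1$ and $U_2$ have no end at $P_1$. In case (B) this follows from \eqref{eq:area}. In case (A), one chamber has class $\ell_3$, and $U_1,U_2$ are both adjacent to it. Since no leaf has a positive coefficient of $\ell_1$, the claim follows from \eqref{eq:conservation}.

Thus $[U_1]=[U_2]=\ell_3-\ell_2$, and Proposition \ref{prop:graph}(3) again gives $j'=j+1$. Since $[X]\ne[X']$, equation \eqref{eq:conservation} forces $X$ and $X'$ to be loops, based at different vertices $O$ and $O'$. A small meridian of $P_1$ avoids $U_1\cup U_2$, so it cannot cross both $X$ and $X'$. Therefore $j=0$ and $j'=1$.

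In summary, $U_1$ and $U_2$ are cylinders from $P_3$ to $P_2$, the leaf $D=X$ is a plane asymptotic to $P_2$, and $V=X'$ is a cylinder from $P_2$ to $P_1$. By \eqref{eq:conservation}, the leaves of $O$ are planes asymptotic to $P_3$, and those of $O'$ are cylinders from $P_3$ to $P_1$.

\subsection{Conclusion of the proof}

Make $\F$ smooth by Proposition \ref{prop:smooth}. The ends of the leaves do not change, so their closures are embedded strong transverse sections.

By Theorem \ref{thm:siefring}(3), $U_1$ and $U_2$ approach $P_2$ in opposite directions, and so do $D$ and $V$. Hence the torus $\mathcal T=U_1\cup U_2\cup P_2\cup P_3$ is $C^1$ away from $P_3$, and the closure of $D\cup V$ is a $C^1$ disk. These surfaces meet only along $P_2$. They are transverse there, because the two eigensections in (A1) are pointwise independent. The components of $S^3\setminus\mathcal T$ are $O\cup D$ and $O'\cup V\cup P_1$. Taking their closures as $\mathcal R_1$ and $\mathcal R_2$, we have verified all of Definition \ref{def:321}. \qed

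\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We first create $P_1$ and $P_2$ in a flow box of an ellipsoid, using a rotationally symmetric model similar to the example in \cite[\S1.2]{dO}. We then change the flow along a transverse pair of pants.

\subsection{Three unlinked orbits}

Let $b\in\Z+\frac12$ be large, and consider the ellipsoid $\{\pi|z_1|^2+\pi|z_2|^2/b=1\}$ with the form $\lambda_0$. The orbit $P_3=\{z_2=0\}$ is nondegenerate and has period $1$, self-linking number $-1$ and index $3$.

Let $\D\subset\C$ be the open disk of area $1$ about the origin, and let $\alpha$ be its standard Liouville form. Flowing the page $\{z_2>0\}$ for time $s$ identifies the universal cover of the complement of $P_3$ with $(\R\times\D,ds+\alpha)$. The deck group is generated by
\[\Phi(s,z)=(s+b,-z).\]
A loop that lifts to a path from $q$ to $\Phi^k(q)$ has linking number $k$ with $P_3$.

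Let $B\subset\D\cap\{\operatorname{Re}z>0\}$ be a smooth closed disk of area $A_*$ close to $1/2$. Choose area-preserving polar coordinates $(A,\theta)\in[0,A_*]\times\R/\Z$ on $B$. Then $\alpha=A\,d\theta+dg$ on $B$, for some smooth compactly supported function $g$ on $\C$. Put $t=s+g$ and $\kappa=1+\max|g|$, and take $b>8\kappa$. The box
\[\mathcal B=\{z\in B,\ |t|\le\kappa\}\]
embeds in the ellipsoid and avoids the page $\{s=b/2\}$. On it the contact form is $dt+A\,d\theta$.

Choose a small function $\psi(A)\ge0$, supported in a short interval just below $A_*$, such that $\psi'=1$ at exactly two points $A_2<A_1$, with $\psi''(A_2)>0>\psi''(A_1)$. Choose an even function $\chi(t)\ge0$, supported in $(-1,1)$, with $\chi(0)=1$, with $\chi''(0)<0$ very close to $0$, and with $t\chi'(t)<0$ wherever $t\ne0$ and $\chi(t)>0$. Define $\lambda_1$ by changing the form on $\mathcal B$ to
\[\lambda_1=\frac MA\,(dt+A\,d\theta),\qquad M(t,A)=A-\chi(t)\psi(A).\]
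The contact structure is unchanged. In $\mathcal B$ the Reeb flow satisfies
\[\dot t=(A/M)^2\,\partial_AM,\qquad\dot A=-(A/M)^2\,\partial_tM.\]

The function $M$ has exactly two critical points, a minimum $(0,A_1)$ and a saddle $(0,A_2)$. The circles over them are Reeb orbits $P_1$ and $P_2$. Their periods are the critical values, which are as close to $1/2$ as we wish. Thus we may assume $T_3<(1+\varepsilon)(T_1+T_2)$.

For $i=1,2$, the disk $\{t=0,\ A\le A_i\}$ has a radial characteristic foliation, so $\sli(P_i)=-1$. Pushing the interior of the larger disk into $\{t>0\}$ makes the two disks disjoint, and both avoid the page $\{s=b/2\}$. So $L=P_1\cup P_2\cup P_3$ is a standard unlink.

Along $P_1$ and $P_2$, the coordinates $(t,A)$ give the Seifert framing, and $d\lambda_1$ is a positive multiple of $dt\wedge dA$. The linearized flow is a slow negative rotation at $P_1$. At $P_2$ it is hyperbolic with constant invariant directions. By (A2), these orbits are nondegenerate with $\mu(P_1)=1$ and $\mu(P_2)=2$.

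Every other Reeb orbit of $\lambda_1$ is linked with a component of $L$. If it is not contained in $\mathcal B$, it crosses the transverse page $\{s=b/2\}$ and links $P_3$. If it is contained in $\mathcal B$, it projects to a closed regular level curve of $M$. Such a curve surrounds the minimum, so the orbit links $P_1$.

\subsection{A transverse pair of pants}

Let $\beta:[A_1,A_*]\to[0,\kappa]$ be smooth and nondecreasing, with $\beta(A_1)=0$, $\beta'(A_1)>0$ and $\beta=\kappa$ near $A_*$. Put
\[C^\pm=\{t=\pm\beta(A),\ A_1<A\le A_*\}\subset\mathcal B.\]
Since $\psi'<1$ for $A>A_1$, the function $M$ has positive derivative in $A$ along both annuli. So they are transverse to the flow.

Over the complement of the interiors of $B$ and $-B$ in $\D$, take the graph $s=\sigma(z)$ of a smooth function with values in $(0,b)$. We require $\sigma$ to equal $\kappa-g(z)$ near $\partial B$, to equal $b-\kappa-g(-z)$ near $-\partial B$, and to be constant near $\partial\D$. This graph joins $C^+$ smoothly to $\Phi(C^-)$. The union projects to an embedded pair of pants $\Sigma\subset S^3\setminus L$ transverse to the flow, with one end at $P_3$ and two ends at $P_1$.

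Let $\alpha_1=\lambda_1|_{T\Sigma}$, and let $Z$ be its Liouville vector field. On $C^\pm$ we have $dM(Z)=M>0$, so no forward trajectory of $Z$ escapes to $P_1$. The flow of $Z$ expands area and $\Sigma$ has finite area. Hence almost every forward trajectory escapes to $P_3$.

Reeb trajectories near $P_1$ project to closed level curves of $M$, so they meet $C^+$ and $C^-$ alternately. Choose a segment $\delta\subset\mathcal B$ of such a trajectory, from $y\in C^+$ to its next intersection $x\in C^-$ with $\Sigma$. For almost every choice, the forward $Z$-trajectories of both $x$ and $y$ escape to $P_3$.

Define a path $\gamma$ in $\Sigma$ as follows. Follow $Z$ from $x$ to a circle $\{|z|=\text{const}\}$ near $P_3$, move counterclockwise on that circle, and follow $-Z$ to $y$. Parametrize $\gamma$ smoothly, making it constant near its ends and corners. It avoids the zeros of $Z$ and satisfies $\alpha_1(\gamma')\ge0$. It lifts to a path from $\Phi(x)$ to $y$. Therefore the loop formed by $\gamma$ and $\delta$ satisfies
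\begin{equation}\label{eq:negative}
\lk(\gamma\cup\delta,P_3)=-1.
\end{equation}

\subsection{Closing up an orbit}

Let $K\subset\Sigma$ be a compact subsurface containing $\gamma$ in its interior. For small $u_0>0$, the Reeb flow embeds $[0,u_0]\times K$ in $S^3\setminus L$ so that it meets $\Sigma$ only in $\{0\}\times K$. There $\lambda_1=du+\alpha_1$. Parametrize $\gamma$ by $u\in[0,u_0]$.

We claim that there is a function $H=H_u(q)$, compactly supported in the interior of this box, such that
\begin{equation}\label{eq:H}
|H|<\tfrac12,\qquad dH_u(Z)<\tfrac12,\qquad dH_u=i_{\gamma'(u)}d\alpha_1\ \text{ at }\gamma(u).
\end{equation}
These conditions are convex. By a partition of unity in $u$, it suffices to construct $H_u$ locally in $u$, with $H_u=0$ whenever $\gamma'(u)=0$.

Take coordinates $(y_1,y_2)$ centered at $\gamma(u)$, depending smoothly on $u$, in which $Z=\partial_{y_1}$. The prescribed differential is $c_1dy_1+c_2dy_2$, with $c_1=-\alpha_1(\gamma')\le0$. Fix a bump function $\rho\ge0$ with small support that equals $1$ near $0$. For small $e>0$ choose a function $\zeta$, supported in $\operatorname{supp}\rho$, with $\zeta(0)=0$, $\zeta'(0)=1$, $|\zeta|\le e$ and $\zeta'\ge-e$. Then
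\[H_u=\rho(y_2/e)\big(c_1\zeta(y_1)+c_2\,y_2\,\rho(y_1)\big)\]
has the prescribed differential, and both $|H_u|$ and $\partial_{y_1}H_u$ are bounded above by a constant times $e$. This proves the claim.

Put $\lambda=\lambda_1+H\,du$. In the box,
\[\lambda\wedge d\lambda=\big(1+H-dH_u(Z)\big)\,du\wedge d\alpha_1.\]
By \eqref{eq:H}, all the forms $\lambda_1+cH\,du$ with $0\le c\le1$ are contact, and they agree near $L$. By Gray's theorem $\lambda$ is tight. The link $L$ is still a standard unlink of nondegenerate orbits, with the same periods and indices.

In the box, the new Reeb vector field is a positive multiple of $\partial_u+X_u$, where $i_{X_u}d\alpha_1=dH_u$. So a Reeb orbit that meets the support of $H$ also meets $\Sigma$, which is still transverse to the flow. As in Lemma \ref{lem:link}(1), it is linked with a component of $L$. Any other orbit in $S^3\setminus L$ is an orbit of $\lambda_1$, and so it is also linked with a component of $L$. Hence (b) holds.

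By \eqref{eq:H}, the curve $u\mapsto(u,\gamma(u))$ is a trajectory. It starts at $x$ and leaves the box on $\delta$, and then follows $\delta$ back to $x$. This is a Reeb orbit of $\lambda$, and by \eqref{eq:negative} it has linking number $-1$ with $P_3$. A disk as in (c) would make all linking numbers with $P_3$ nonnegative, so (c) fails. \qed

\end{document}
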